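\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{repmain}{Theorem \ref{Main}}
\newtheorem*{repcor}{Corollary \ref{Explicit}}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\parens}[1]{\left(#1\right)}
\newcommand{\AT}{\operatorname{AT}}

\title{Edge Lower Bounds for Alon--Tarsi Critical Graphs,\\ via Hall's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$k$-AT-critical} if its Alon--Tarsi number is $k$ and that of
each proper subgraph is smaller. Cranston and Rabern bounded the average degree
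of these graphs from below, using discharging and three reducibility lemmas of
Kierstead and Rabern. We give a short proof of a slightly stronger result: for
$k\ge 5$, each $k$-AT-critical graph other than $K_k$ has average degree at
least $k-1+\frac{2(k-3)}{k^2+3k-8}$. The proof also covers list critical and
online list critical graphs. It replaces the three reducibility lemmas by a
coefficient computation in the graph polynomial and one application of Hall's
theorem.
\end{abstract}

\section{Introduction}

A graph is \emph{$k$-critical} if it needs $k$ colors, while all its proper
subgraphs need fewer. Such a graph has minimum degree at least $k-1$, and an
old problem asks by how much its average degree must exceed $k-1$. For $k\ge4$
and graphs other than $K_k$, Gallai~\cite{Gallai} showed that the excess is at
least $\frac{k-3}{k^2-3}$. After improvements by Krivelevich~\cite{Kriv} and by
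Kostochka and Stiebitz~\cite{KS}, Kostochka and Yancey~\cite{KY} proved that
the least possible excess tends to $\frac{k-3}{k-1}$ as the number of vertices
grows.

Much less is known for list coloring and the Alon--Tarsi number. Gallai's bound
carries over to both. It was improved for list coloring by Kostochka and
Stiebitz~\cite{KS}, and for both parameters by Kierstead and Rabern~\cite{KR}
and then by Cranston and Rabern~\cite{CR}. The theorem of~\cite{CR} is our
subject. Its proof consists of two inductive bounds on the size of a Gallai
tree, an iterative discharging procedure, and three reducibility lemmas whose
lengthy proofs are in~\cite{KR}. Rabern~\cite{R18} later simplified the
counting, but still relied on those lemmas.

Stronger bounds are now known for list critical graphs.
Rabern~\cite{R16,R18} obtained some with kernel-perfect orientations. Bradshaw,
Choi, Kostochka, and Xu~\cite{BCKX} did better using correspondence coloring,
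and Bradshaw~\cite{Bradshaw} showed that the excess is at least an absolute
constant. These improvements do not cover the Alon--Tarsi number, for which the
bound of~\cite{CR} is the best that we know of. Table~\ref{tab} compares the
bounds for small $k$.

We now fix our terminology. We write $\card{G}$, $\size{G}$, and $d(G)$ for the
order, size, and average degree of $G$, and $\size{A,B}$ for the number of
edges between disjoint vertex sets $A$ and $B$. A graph is \emph{$f$-choosable}
if it can be properly colored from any lists in which each vertex $v$ has
$f(v)$ colors. It is \emph{online $f$-choosable}~\cite{Schauz09,Zhu} if this
remains possible when the lists are revealed one color at a time, and the
vertices receiving each color must be chosen at once.

The \emph{graph polynomial} of $G$, defined up to sign, is
$P_G=\prod_{uv\in E(G)}(x_u-x_v)$. We call $G$ \emph{$f$-AT} if some monomial
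with nonzero coefficient in $P_G$ has degree less than $f(v)$ in each $x_v$.
Alon and Tarsi~\cite{AT} showed that this is equivalent to the definition by
orientations used in~\cite{CR}. The least $k$ for which $G$ is $k$-AT is the
\emph{Alon--Tarsi number} $\AT(G)$. A graph is \emph{$k$-AT-critical} if it is
not $(k-1)$-AT but all its proper subgraphs are. The terms
\emph{$k$-list-critical} and \emph{online $k$-list-critical} are defined in the
same way. The next lemma relates the three notions.

\begin{lem}[Alon--Tarsi~\cite{AT}, Schauz~\cite{Schauz10}]\label{ATLemma}
Every $f$-AT graph is $f$-choosable and online $f$-choosable.
\end{lem}

Our main result is a single bound for all $k\ge5$.

\begin{repmain}
Let $k\ge5$. If $G\ne K_k$ is $k$-AT-critical, $k$-list-critical, or online
$k$-list-critical, then
\[d(G)\ge k-1+\frac{2(k-3)}{k^2+3k-8}.\]
\end{repmain}

This implies Theorems~4.1 and~4.3 of~\cite{CR} in their general parametrized
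form (see Corollary~\ref{General}), and in particular the two explicit bounds
of that paper.

\begin{repcor}[Cranston--Rabern]
Let $G\ne K_k$ be $k$-AT-critical. Then
\[d(G)\ge k-1+
\begin{cases}
\dfrac{(k-3)(2k-5)}{k^3+k^2-15k+15}&\text{if }k\ge7,\\[2ex]
\dfrac{(k-3)(2k-5)}{k^3+2k^2-18k+15}&\text{if }k\in\{5,6\}.
\end{cases}\]
\end{repcor}

We keep the plan of~\cite{KS,KR,CR}: bound the number of edges among the
vertices of degree $k-1$, with a correction term for copies of $K_{k-1}$, and
control that term by reducible configurations. Both steps become short, and we
use no lemma of~\cite{CR} and none of the reducible configurations
of~\cite{KR}. For AT-critical graphs we quote only Hall's theorem and the
characterization of Gallai trees in Lemma~\ref{HKS}, on which Gallai's bound
for these graphs already rests.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
&\multicolumn{4}{c|}{$k$-AT-critical or $k$-list-critical}
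&\multicolumn{2}{c|}{$k$-list-critical only}\\
\hline
$k$&Gallai \cite{Gallai}&KR \cite{KR}&CR \cite{CR}&Here&R \cite{R16,R18}&BCKX \cite{BCKX}\\
\hline
5&4.0909&4.0983&4.1000&\textbf{4.1250}&4.1176&4.1666\\
6&5.0909&5.1052&5.1076&\textbf{5.1304}&5.1214&5.1666\\
7&6.0869&6.1149&6.1192&\textbf{6.1290}&6.1296&6.1666\\
8&7.0819&7.1127&7.1167&\textbf{7.1250}&7.1260&7.1428\\
10&9.0721&9.1054&9.1088&\textbf{9.1147}&9.1162&9.1250\\
20&19.0428&19.0718&19.0733&\textbf{19.0752}&19.0762&19.0833\\
\hline
\end{tabular}
\caption{Lower bounds on $d(G)$ for critical graphs $G\ne K_k$. The earlier
values are taken from~\cite{BCKX}.}
\label{tab}
\end{table}

\section{The Gallai forest of low vertices}\label{sec:low}

This section collects standard facts and sets up notation. From now on $k\ge5$,
and $G$ is a graph as in Theorem~\ref{Main}. By criticality,
$K_k\not\subseteq G$.

For a loopless multigraph $F$ and $S\subseteq V(F)$, let
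\[P(F,S)=\prod_{\substack{uv\in E(F)\\ \{u,v\}\cap S\ne\emptyset}}(x_u-x_v),
\qquad\text{where $x_w=0$ for all $w\notin S$.}\]
Call $S$ \emph{reducible in $F$} if some monomial with nonzero coefficient in
$P(F,S)$ has all its exponents at most $k-2$. The empty set is reducible, since
$P(F,\emptyset)=1$. An edge from $v\in S$ to a vertex outside $S$ contributes
the factor $\pm x_v$. So $S$ is reducible in $G$ exactly when $G[S]$ is
$f_S$-AT, where $f_S(v)=k-1-\card{N(v)\setminus S}$. The following observation
appears in~\cite[Section~2]{KR}.

\begin{lem}\label{Irreducible}
No nonempty set is reducible in $G$.
\end{lem}
\begin{proof}
Suppose that $S\ne\emptyset$ is reducible, and first let $G$ be
$k$-AT-critical. The terms of $P_G$ of highest total degree in the variables of
$S$ sum to $\pm P(G,S)P_{G-S}$. These two factors have disjoint sets of
variables, and each has a monomial with all exponents at most $k-2$. Hence $G$
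is $(k-1)$-AT, a contradiction.

If $G$ is $k$-list-critical, then given lists of size $k-1$ we color $G-S$ and
extend to $S$ by Lemma~\ref{ATLemma}. The online case is the same, because $G$
is online $(k-1)$-choosable whenever $G-S$ is online $(k-1)$-choosable and
$G[S]$ is online $f_S$-choosable~\cite{Schauz09}.
\end{proof}

Taking $\card{S}=1$ gives $\delta(G)\ge k-1$. Call a vertex \emph{low} if its
degree is $k-1$, and let $\L$ be the subgraph induced by the low vertices. Let
$H$ be the set of vertices of degree $k$, and $H^+$ the set of vertices of
larger degree. A \emph{Gallai tree} is a connected graph all of whose blocks
are complete graphs or odd cycles.

\begin{lem}[Hladk\'y--Kr\'al'--Schauz~\cite{HKS}]\label{HKS}
If a connected graph $T$ is not a Gallai tree, then $T$ is $f$-AT for
$f(v)=d_T(v)$.
\end{lem}

If $S$ is the vertex set of a component $T$ of $\L$, then $f_S=d_T$. So every
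component of $\L$ is a Gallai tree. Each copy of $K_{k-1}$ in $\L$ is therefore
a block, and we call it a \emph{full block}. Full blocks are pairwise disjoint,
since $2(k-2)>k-1$. Let $W$ be the set of their vertices. Each vertex of $W$ is
on exactly one edge of $G$ that leaves its full block; this edge is its
\emph{link}. A link either is a bridge of $\L$ or ends in $H\cup H^+$.

A \emph{cluster} is a component of $G[W]$, so it consists of full blocks joined
in a tree by links. For a cluster $Q$, let $N(Q)$ be the set of vertices
outside $Q$ with a neighbor in $Q$. Note that $N(Q)\cap W=\emptyset$. Finally,
put
\[c=\text{number of components of }\L,\qquad
t=\text{number of clusters},\qquad q=\size{W,H\cup H^+}.\]

\section{A bound on \texorpdfstring{$\size{\L}$}{||L||} via discharging}

Our first lemma is a relative of the bounds on Gallai trees in~\cite{KS}
and~\cite[Section~3]{CR}, with the same correction term $q$. We avoid induction
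on endblocks by putting the charge on the blocks.

\begin{lem}\label{ForestBound}
We have
\[2\size{\L}\le\parens{k-3+\frac{4}{k-1}}\card{\L}+q-t-3c.\]
\end{lem}
\begin{proof}
Give each block $B$ of $\L$ the charge $2\size{B}-3(\card{B}-1)$. Since
$\sum_B(\card{B}-1)=\card{\L}-c$, the total charge is
$2\size{\L}-3\card{\L}+3c$. A block $K_r$ has charge $(r-1)(r-3)$, and a cycle
has charge at most $0$. We use one rule:
\begin{quote}
Each block $K_r$ with $r\ge4$ sends $\frac{r-1}{r}\min\{r-3,k-5\}$ to each of
its vertices.
\end{quote}
Afterwards each full block has charge $k-2$, each bridge has charge $-1$, and
every other block has charge at most $0$. If a vertex lies in $j\ge2$ sending
blocks, of orders $r_1,\ldots,r_j$, then $\sum_i(r_i-3)\le k-1-2j\le k-5$. So
every vertex, whether it lies in one sending block or several, receives at most
$\frac{k-2}{k-1}(k-5)=k-6+\frac4{k-1}$. If $\L$ has $m$ full blocks and $\beta$
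bridges, then summing the final charges gives
\[2\size{\L}\le\parens{k-3+\frac{4}{k-1}}\card{\L}+(k-2)m-\beta-3c.\]
Exactly $m-t$ links have both ends in $W$, so the number of links is
$(k-1)m-(m-t)=(k-2)m+t$. Each link is a bridge of $\L$ or is counted by $q$.
Thus $(k-2)m-\beta\le q-t$, and the lemma follows.
\end{proof}

\section{Counting edges}

\subsection{Overview}

Lemma~\ref{ForestBound} says that many edges leave $\L$, provided that we count
twice those that leave from $W$. A vertex of $H^+$ has enough excess degree to
pay twice for all its edges, but a vertex of $H$ does not. In
Lemma~\ref{FewLinks} we will show that
\begin{equation}\label{links}
\size{W,H}\le 2\card{H}+t+c.
\end{equation}
The term $t+c$ is absorbed by Lemma~\ref{ForestBound}, so in effect each vertex
of $H$ pays twice for only two edges. The corresponding number in~\cite{CR} is
three for $k\ge7$ and four for $k\in\{5,6\}$. This saving is what lets us use
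so simple a bound on $\size{\L}$.

\subsection{The main result and its consequences}

\begin{thm}\label{Main}
Let $k\ge5$. If $G\ne K_k$ is $k$-AT-critical, $k$-list-critical, or online
$k$-list-critical, then
\[d(G)\ge k-1+\frac{2(k-3)}{k^2+3k-8}.\]
\end{thm}
\begin{proof}
Put $\sigma=\sum_{v\in V(G)}(d(v)-k+1)$ and $D=\sum_{v\in H^+}d(v)$. Counting
the edges that leave $\L$ gives $(k-1)\card{\L}-2\size{\L}\le k\card{H}+D$. By
\eqref{links}, we have $q\le2\card{H}+t+c+D$. So Lemma~\ref{ForestBound} yields
\[\frac{2(k-3)}{k-1}\card{\L}\le(k+2)\card{H}+2D\le(k+2)\sigma,\]
where the last step uses $2d\le(k+2)(d-k+1)$ for $d\ge k+1$. Since
$\card{\L}\ge\card{G}-\sigma$, we get $2(k-3)\card{G}\le(k^2+3k-8)\sigma$. This
is the desired bound, as $d(G)=k-1+\sigma/\card{G}$.
\end{proof}

Theorems~4.1 and~4.3 of~\cite{CR} involve parameters $p$, $f$, and $h$ subject
to seven conditions. We need only their conditions (2) and (5).

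\begin{cor}\label{General}
Let $G$ be as in Theorem~\ref{Main}. Put $j=3$ if $k\ge7$, and $j=4$ if
$k\in\{5,6\}$. If real numbers $p$ and $h$ satisfy $p\ge\frac3{k-2}$ and
$(k-1)p+(k-3)h\ge k+1$, then
\[d(G)\ge k-1+\frac{2-p}{k+2+jh-p},\]
the denominator being assumed positive.\footnote{This assumption is implicit
in~\cite{CR}, where the reciprocal of the denominator is an amount of charge
sent along an edge. It follows from condition (7) there when $h\ge0$. It cannot
be omitted: for $k\ge7$, taking $h=-1$, $f=0$, and $p$ just above $k-1$ meets
all seven conditions and makes the right side arbitrarily large.}
\end{cor}
\begin{proof}
We may assume that $z=2-p$ is positive. The second hypothesis says that
$(k-3)(h+1)\ge(k-1)z$, so
\[\frac{k+2+jh-p}{2-p}\ge1+\frac{k-j}{z}+\frac{j(k-1)}{k-3}.\]
It suffices to show that the right side is at least
$\frac{k^2+3k-8}{2(k-3)}=1+\frac{(k+2)(k-1)}{2(k-3)}$. For $k\le6$ this holds
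because $2j\ge k+2$. For $k\ge7$ it holds because $z<\frac{2(k-2)}{k-1}$, and
hence
\[\frac{k-3}{z}>\frac{(k-3)(k-1)}{2(k-2)}>\frac{(k-4)(k-1)}{2(k-3)}.\qedhere\]
\end{proof}

The values $p=\frac{3k-5}{k^2-4k+5}$ and $h=\frac{k(k-3)}{k^2-4k+5}$ chosen
in~\cite{CR} satisfy the hypotheses, and they give the following.

\begin{cor}[Cranston--Rabern]\label{Explicit}
Let $G\ne K_k$ be $k$-AT-critical. Then
\[d(G)\ge k-1+
\begin{cases}
\dfrac{(k-3)(2k-5)}{k^3+k^2-15k+15}&\text{if }k\ge7,\\[2ex]
\dfrac{(k-3)(2k-5)}{k^3+2k^2-18k+15}&\text{if }k\in\{5,6\}.
\end{cases}\]
\end{cor}

\section{Reducible configurations}

It remains to prove \eqref{links}. Say that $(F,S)$ \emph{reduces to} $(F',S')$
if reducibility of $S'$ in $F'$ implies reducibility of $S$ in $F$. We need two
reductions. The second, which trades a pair of near twins for an edge, is a
polynomial form of an idea of Kierstead and Rabern~\cite[Lemma~3.1]{KR}, who
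built on~\cite{KS}. An added edge may be parallel to an existing one.

\begin{lem}\label{Moves}
Let $F$ be a loopless multigraph and let $S\subseteq V(F)$.
\begin{enumerate}
\item[(1)] If $v\in S$ and $d_F(v)\le k-2$, then $(F,S)$ reduces to
$(F-v,\,S-v)$.
\item[(2)] Let $auvb$ be a path with $a,u,v\in S$ and $d_F(u)=d_F(v)=k-1$.
Suppose that the $k-3$ other edges at $u$ and the $k-3$ other edges at $v$ go
to the same set $C$ of $k-3$ vertices. Then $(F,S)$ reduces to
$(F-u-v+ab,\,S-u-v)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), the coefficient of $x_v^{d_F(v)}$ in $P(F,S)$ is $\pm P(F-v,S-v)$.

For (2), the edges at $u$ and $v$ contribute $\pm(x_u-x_v)A(x_u)B(x_v)$ to
$P(F,S)$, where
\[A(y)=(y-x_a)\prod_{w\in C}(y-x_w)\qquad\text{and}\qquad
B(y)=(y-x_b)\prod_{w\in C}(y-x_w).\]
Both $A$ and $B$ are monic of degree $k-2$. So the coefficient of
$x_u^{k-2}x_v^{k-2}$ in $(x_u-x_v)A(x_u)B(x_v)$ equals that of $y^{k-3}$ in
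$A(y)-B(y)$, which is $x_b-x_a$. Thus the coefficient of $x_u^{k-2}x_v^{k-2}$
in $P(F,S)$ is $\pm P(F-u-v+ab,\,S-u-v)$.
\end{proof}

The point of working with clusters, rather than with components of $\L$, is
that a cluster can be traded for an edge between \emph{any} two of its
neighbors. This freedom removes the case analysis of~\cite{KR}.

\begin{lem}\label{Trade}
Let $Q$ be a cluster, and let $a$ and $b$ be distinct vertices of $N(Q)$. Let
$F$ be a loopless multigraph containing $Q$, in which each vertex of $Q$ has
the same incident edges as in $G$. If $V(Q)\cup\{a\}\subseteq S\subseteq V(F)$,
then $(F,S)$ reduces to $(F-Q+ab,\,S\setminus V(Q))$.
\end{lem}
\begin{proof}
Take a shortest path in $Q$ from a neighbor of $a$ to a neighbor of $b$. It
uses at most one edge of each full block, and each of its vertices has only one
link. So it has the form $u_1v_1u_2v_2\cdots u_jv_j$, where the edges $u_iv_i$
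lie in distinct full blocks, and $au_1,v_1u_2,\ldots,v_jb$ are links. Put
$u_{j+1}=b$.

For $i=1,\ldots,j$ in turn, apply Lemma~\ref{Moves}(2) to the path
$au_iv_iu_{i+1}$, with $C$ the rest of the full block containing $u_iv_i$. This
deletes $u_i$ and $v_i$, and creates the edge $au_{i+1}$ needed for the next
step. In the end the only new edge is $ab$. Now delete the remaining vertices
of $Q$ in order of increasing distance in $Q$ from the path. When its turn
comes, each has lost a neighbor, so Lemma~\ref{Moves}(1) applies.
\end{proof}

We choose the new edges by Hall's theorem~\cite{Hall}, in the following form.
Suppose that each element $y$ of a finite set $Y$ has a nonnegative integer
capacity $\rho(y)$. A finite family of subsets of $Y$ has a system of
representatives using each $y$ at most $\rho(y)$ times, provided that each
$X\subseteq Y$ contains at most $\sum_{y\in X}\rho(y)$ members of the family.
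Our way of verifying this condition, by passing to a minimal dense set, follows
the kernel arguments of~\cite{KY,KRkernel}.

\begin{lem}\label{FewLinks}
We have $\size{W,H}\le2\card{H}+t+c$.
\end{lem}
\begin{proof}
Let $Q$ be a cluster with a neighbor in $H$. We claim that $\card{N(Q)}\ge2$.
If $Q$ is a single full block, this holds because $K_k\not\subseteq G$.
Otherwise $Q$ has at least two endblocks, so at least $2(k-2)>k$ edges leave
$Q$, and they cannot all end at one vertex of $H$.

Partition $N(Q)$ into two nonempty sets, the \emph{sides} of $Q$. If
$N(Q)\not\subseteq H$, take $N(Q)\cap H$ and $N(Q)\setminus H$. If
$N(Q)\subseteq H$, take any partition; in this case $Q$ is a component of $\L$.
Sides of different clusters are counted separately, even if they are equal as
sets. For $Y\subseteq H$, let $s(Y)$ be the number of sides that meet $Y$. By
our choice of sides, $s(H)\le t+c$. Put
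\[\rho(y)=\card{N(y)\cap W}-2\qquad\text{and}\qquad
\rho(Y)=\sum_{y\in Y}\rho(y).\]
It suffices to prove that $\rho(H)\le s(H)$.

Suppose otherwise, and take a minimal $Y\subseteq H$ with $\rho(Y)>s(Y)$. Then
$Y\ne\emptyset$, and by minimality each nonempty $X\subseteq Y$ satisfies
\[\rho(X)=\rho(Y)-\rho(Y\setminus X)>s(Y)-s(Y\setminus X).\]
The right side counts the sides $Z$ with $\emptyset\ne Z\cap Y\subseteq X$. In
particular, $\rho$ is positive on $Y$, and the nonempty sets $Z\cap Y$ satisfy
Hall's condition. So each side that meets $Y$ can be given a representative in
$Y$, with each $y\in Y$ used at most $\rho(y)$ times. Give every other side an
arbitrary one of its vertices as representative.

Let $S$ consist of $Y$ and the vertices of all clusters with a neighbor in $Y$.
The two representatives of such a cluster are distinct, and at least one is in
$Y$. Starting from $(G,S)$, use Lemma~\ref{Trade} to trade each of these
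clusters for an edge joining its two representatives. The trades do not
interfere, since $N(Q)\cap W=\emptyset$ for every cluster $Q$. We reach a pair
$(F,Y)$ in which each $y\in Y$ has lost all its edges to $W$ and gained at most
$\rho(y)$ new ones. Hence
\[d_F(y)\le k-\card{N(y)\cap W}+\rho(y)=k-2.\]
By Lemma~\ref{Moves}(1), the pair $(F,Y)$ reduces to $(F-Y,\emptyset)$. So $S$
is reducible in $G$, contradicting Lemma~\ref{Irreducible}.
\end{proof}

\end{document}
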